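\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{announcedinner}{Theorem}
\newenvironment{announced}[1]{\renewcommand\theannouncedinner{#1}\announcedinner}{\endannouncedinner}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

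\title{The $B$-orbits on symmetric varieties in characteristic $2$\\ and the principal block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G/K$ be a symmetric variety in characteristic $2$, with $K$ connected and reductive, and let $B$ be a Borel subgroup of $G$.
We prove that nearby cycles identify the $B$-equivariant derived category of $G/K$ with the principal block of the same category in characteristic $0$, and annihilate every other block.
Hence the $B$-orbits with their irreducible equivariant local systems are parametrized by the irreducible Harish-Chandra modules in the block of the trivial representation.
The proof does not use the classification of symmetric varieties.
As applications, we count the $B$-orbits over finite fields of even order, and we recover the orbits, their dimension and their Bruhat order from the principal block and the local systems on the open orbit.
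\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field, with Borel subgroup $B$ and flag variety $X=G/B$.
Assume first that the characteristic is not $2$, and let $K$ be the identity component of the fixed point group of an involution $\theta$.
The $B$-orbits on the symmetric variety $G/K$ correspond to the $K$-orbits on $X$.
They are finite in number, and inclusion of closures defines the \textit{Bruhat order} on them.
Both the orbits and the order were described by Richardson and Springer \cite{RS}.

Call \textit{parameter} a pair $(\cO,\cL)$ made of an orbit and an irreducible equivariant local system on it.
The parameters index the simple $K$-equivariant perverse sheaves on $X$, and they form a basis of the Hecke module of Lusztig and Vogan \cite{LV,MS}.
Over $\mathbb{C}$, these perverse sheaves form a category equivalent to that of Harish-Chandra $(\fg,K)$-modules with trivial infinitesimal character \cite{BB81}.
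This category is a direct sum of indecomposable blocks.
The block containing the trivial representation, that is the constant sheaf, is the \textit{principal block}.

In characteristic $2$ the fixed points of an involution need not be reductive, and symmetric varieties are defined by comparison with characteristic $0$; see Lusztig \cite[\S18]{Lu} and Prasad \cite[\S7]{Pr}.
Lusztig asks there which of their basic properties survive.
The number of $B$-orbits is still finite \cite{Bru,KR}, but the orbits change, and Knop's action of the Weyl group on them can break down \cite{Kn}.
Carmassi \cite{Ca} parametrized the orbits on Hermitian symmetric varieties.
He found the usual orbits and order in the simply laced case, and new orbits in types $\mathbf{B}$ and $\mathbf{C}$.
Sanderson \cite{Sa} parametrized the orbits on quadratic forms.
Both papers proceed by normal forms, and to our knowledge no parametrization was known for general symmetric varieties.

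We give one for all symmetric varieties at once, and it comes from an equivalence of categories.
We work with a symmetric pair over a valuation ring $V$ of mixed characteristic $(0,2)$, in the sense of Definition \ref{pair}.
Let $D_\eta$ and $D_s$ be the $K$-equivariant derived categories of $X$ in characteristic $0$ and $2$, and let $\Psi\colon D_\eta\to D_s$ be the nearby cycles functor.
Let $\fB$ be the set of simple objects of the principal block, and $\cP_\eta\subseteq D_\eta$ the triangulated subcategory they generate.

\begin{announced}{\ref{main}}
We have $D_\eta=\cP_\eta\oplus\Ker\Psi$, and $\Psi\colon\cP_\eta\to D_s$ is a t-exact equivalence that commutes with the Hecke functors.
In particular there is a bijection
\begin{align*}
\fB&\longrightarrow\{\text{parameters in characteristic }2\}\\
L&\longmapsto\Psi(L).
\end{align*}
\end{announced}

So the equivariant perverse sheaves in characteristic $2$ form a category equivalent to the principal block of Harish-Chandra modules.
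The bijection does not preserve supports.
A nontrivial irreducible equivariant local system in characteristic $0$ comes from a double cover.
If this cover becomes inseparable modulo $2$, then $\Psi(L)$ has smaller support than $L$, and this allows new orbits to appear.
For instance, $\mathbf{Sp}_4/\mathbf{GL}_2$ has $11$ orbits and $18$ parameters in characteristic $0$, and its principal block has $12$ elements.
These account for the $12$ orbits given by \cite{Ca}.

\begin{announced}{\ref{finite}}
For a symmetric pair over $\mathbb{F}_q$ with $q$ even and with split tori as in Section \ref{param}, the number of double cosets $K(\mathbb{F}_q)\backslash G(\mathbb{F}_q)/B(\mathbb{F}_q)$ is $\#\fB$.
The Hecke module of functions on them is the Lusztig--Vogan module of the principal block, specialized at $q$.
\end{announced}

For $\mathbf{E}_8/\mathbf{D}_8$ this number is $453060$, the size of the principal block of the split real form \cite{Vo}.
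In Theorem \ref{order} we also recover the orbits themselves, their dimension and their Bruhat order from $\cP_\eta$.
That description is categorical rather than a closed combinatorial formula.
It needs one more datum, namely which local systems on the open orbit have unramified reduction.

The paper is organized in seven sections.
Section 2 fixes the notation.
In Section 3 we study the subcategory generated by the closed orbits under the Hecke functors, which Larson and Romanov \cite{LR} used over $\mathbb{C}$ to categorify the principal block.
We show that $\Psi$ is fully faithful on it, using theorems of Braden \cite{Br} and Richarz \cite{Ri}.
Section 4 contains the step that is specific to the prime $2$, an estimate on the ramification of a double cover.
In Section 5 we deduce that $\Psi$ annihilates the other blocks.
In Section 6 we prove that every sheaf in characteristic $2$ comes from characteristic $0$.
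Section 7 deals with the dimension and the order.

\section{Notations}

Let $k$ be an algebraically closed field of characteristic $2$.
Let $F$ be an algebraic closure of the fraction field of the Witt vectors of $k$, with valuation ring $V$ and valuation $v$ normalized by $v(2)=1$.
The subscripts $\eta$ and $s$ denote the fibres over $F$ and $k$.
Reductive group schemes have connected fibres; over $V$ they are split.

\begin{Definition}\label{pair}
A \textit{symmetric pair over $V$} is a homomorphism $\varphi\colon K\to G$ of reductive group schemes over $V$, together with an involution $\theta$ of $G_\eta$, such that $\varphi$ identifies $K_\eta$ with $(G_\eta^\theta)^\circ$.
The corresponding symmetric variety in characteristic $2$ is $G_s/\varphi(K_s)$.
\end{Definition}

Every symmetric pair over $F$ extends to $V$.
Indeed, $\theta$ is the product of a pinned automorphism and an element of order at most $2$ of the adjoint torus, so $\theta e_\delta=\pm e_{\theta\delta}$ in a suitable Chevalley basis.
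The root vectors of $K_\eta$ then have the form $e_\delta$, $e_\delta+\theta e_\delta$ or, when $\delta+\theta\delta$ is a root, $\sqrt2(e_\delta+\theta e_\delta)$.
Their exponentials are defined over $V$.
In the equal rank case $K$ is the subgroup given by the root subsystem, as in \cite{Lu}.
We do not require $\theta$ to extend to $V$, so the usual embedding $\mathbf{SO}_{2n+1}\subseteq\mathbf{SL}_{2n+1}$ is also covered.

Fix a maximal torus $T_K$ of $K$.
The kernel of $\varphi$ on $T_K$ is of multiplicative type and generically trivial, so $T_K$ embeds in $G$.
It follows that $\varphi$ is injective on $k$-points.
The centralizer $T=Z_G(T_K)$ is a maximal torus, since this is true over $F$.
A cocharacter $\nu$ of $T_K$ defines parabolic subgroups $P_G(\nu)$ and $P_K(\nu)$, with Levi subgroups $G_\nu=Z_G(\nu)$ and $K_\nu=Z_K(\nu)$.
The pair $(G_\nu,K_\nu)$ is again a symmetric pair over $V$.

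Let $X$ be the flag scheme of $G$, and $B_x$ the Borel subgroup of a point $x$.
A cocharacter $\lambda$ of $T_K$ is \textit{regular} if $G_\lambda=T$.
In that case $B_\lambda=P_G(\lambda)$ is a Borel subgroup, and we denote by $x_\lambda\in X(V)$ its point.
For a simple root $\alpha$, let $\pi_\alpha\colon X\to X_\alpha$ be the associated $\mathbb{P}^1$-bundle.
Its fibres are the \textit{$\alpha$-lines}.
We work with $K$-orbits on $X$.
They have the same order, codimensions and local systems as the $B$-orbits on the symmetric variety.

We need two standard facts in characteristic $0$ \cite{RS,LV,MS}.
For $x\in X(F)$ with orbit $\cO$, choose a $\theta$-stable maximal torus $T_x\subseteq B_x$, so that $\theta$ acts on the roots.
\begin{itemize}
\item[(S1)] The stabilizer of $x$ in $K_\eta$ is the semidirect product of $K_\eta\cap T_x$ and a connected unipotent group.
Its maximal torus is $(T_x^\theta)^\circ$, and its component group is an elementary abelian $2$-group.
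\item[(S2)] Let $\alpha$ be simple with $\theta\alpha<0$.
If $\theta\alpha\neq-\alpha$, then $\cO$ meets the $\alpha$-line of $x$ in the complement of one point.
If $\theta\alpha=-\alpha$, this line is the flag variety of a $\theta$-stable Levi subgroup containing $T_x$, and $\cO$ meets it in the complement of the two points fixed by $\theta$.
\end{itemize}

Sheaves have coefficients in $\Lambda=\overline{\mathbb{Q}}_\ell$ with $\ell$ odd, and all functors are derived.
We put $D_\eta=D^b_{K_\eta}(X_\eta)$ and $D_s=D^b_{K_s}(X_s)$ \cite{BL}.
The first category is the same as for the corresponding complex pair.
We write $\Hom^*(A,A')=\bigoplus_i\Hom(A,A'[i])$; this is a finitely generated module over $H_K^*(\mathrm{pt})$.
The subcategory \textit{generated} by some objects is the smallest thick triangulated subcategory containing them.
If one of our categories is a direct sum of two triangulated subcategories, each summand is stable under perverse truncation and subquotients.

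The nearby cycles functor $\Psi$ is t-exact for the perverse t-structure.
It commutes with Verdier duality, smooth pullback and proper pushforward, and $\Psi(\Lambda)=\Lambda$ on smooth $V$-schemes \cite{BBD,Il,HS}.
So it is defined on equivariant categories, and it commutes with the \textit{Hecke functors}
\[m_\alpha=\pi_\alpha^*\pi_{\alpha*}.\]
For a word $w=(\alpha_1,\dots,\alpha_n)$ in the simple roots we put $m_w=m_{\alpha_1}\cdots m_{\alpha_n}$.
Up to a shift $m_\alpha$ is self-adjoint.
The functor $\Psi$ respects this adjunction, because the base change isomorphisms for $\pi_\alpha^*$, $\pi_{\alpha*}$ and $\pi_\alpha^!$ are obtained from each other by adjunction.

\section{General results}

The first assertion below is essentially \cite[Theorem 3.4]{KR}.
We follow the same method, which also gives the second.

\begin{Lemma}\label{rank}
The group $K_s$ has finitely many orbits on $X_s$.
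The stabilizers of points in the open orbits $U_\eta\subseteq X_\eta$ and $U_s\subseteq X_s$ have maximal tori of the same dimension.
\end{Lemma}
\begin{proof}
An element of $\Pi=X^*(T)\times X^*(K)$ defines a $K$-linearized line bundle on $X$.
On either fibre, every $K$-stable effective divisor has a multiple which is the divisor of an invariant section of such a bundle.

A nonzero invariant section on $X_\eta$ can be rescaled to have nonzero reduction.
Conversely, every invariant section on $X_s$ has a power that lifts to an invariant section on $X$.
Indeed, the section ring of $X$ surjects onto that of $X_s$ by Kempf vanishing, and invariants lift up to a power along surjections of $K$-algebras \cite{Se,FvdK}.

If $K_s$ had no dense orbit, Rosenlicht's theorem would give two independent invariant sections of one bundle.
Lifting powers of them would give a nonconstant invariant rational function on $X_\eta$, which is impossible.
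So there is a dense orbit, and there are finitely many orbits by \cite[Corollary 2.6]{Kn}.

Let $\Gamma\subseteq\Pi\otimes\mathbb{Q}$ be spanned by the bundles that have a nonzero invariant section.
We have seen that $\Gamma$ is the same on both fibres.
On either fibre, let $S$ be a maximal torus of the stabilizer of a point of the open orbit.
This stabilizer is solvable.
Hence a bundle has trivial weight on $S$ exactly when one of its powers has a nonzero invariant rational section, and by the first paragraph this means that it lies in $\Gamma$.
So $\Gamma$ is the kernel of the surjection $\Pi\otimes\mathbb{Q}\to X^*(S)\otimes\mathbb{Q}$, and it determines $\dim S$.
\end{proof}

The next lemma is the geometric argument behind Casselman's submodule theorem \cite{BB83}.

\begin{Lemma}\label{raise}
Let $A\neq0$ be a complex on one of the fibres of $X$.
Then $\dim\supp(m_\alpha A)\leq\dim\supp(A)+1$ for every $\alpha$.
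If $\supp(A)\neq X$, equality holds for some $\alpha$.
\end{Lemma}
\begin{proof}
The inequality is clear.
Let $Y\neq X$ be a component of $\supp(A)$ of maximal dimension.
Any two points of $X$ are joined by a chain of lines, so for some $\alpha$ the variety $Y$ is not a union of $\alpha$-lines.
Then $\pi_\alpha^{-1}\pi_\alpha(Y)$ has dimension $\dim Y+1$, and the general $\alpha$-line over $\pi_\alpha(Y)$ meets $\supp(A)$ in a finite set.
The stalk of $m_\alpha A$ along this line is the direct sum of the stalks of $A$ at these points, so it is nonzero.
\end{proof}

For $\lambda$ regular, consider the proper map $i_\lambda\colon K/P_K(\lambda)\to X$ given by the orbit of $x_\lambda$.
On either fibre put $C_\lambda=i_{\lambda*}\Lambda$, so that $\Psi(C_\lambda)=C_\lambda$.

\begin{Definition}
The categories $\cP_\eta\subseteq D_\eta$ and $\cP_s\subseteq D_s$ are generated by the objects $m_wC_\lambda$, for all words $w$ and all regular $\lambda$.
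\end{Definition}

They are stable under the Hecke functors and under duality.
Theorem \ref{block} will show that this definition of $\cP_\eta$ agrees with the one in the introduction.
For a $T$-fixed point $y$, the orbit $X_y^\lambda=B_\lambda y$ is the attracting cell of $y$ for $\lambda$.

\begin{Lemma}\label{orth}
For $A\in D_s$ the following are equivalent:
\begin{enumerate}
\item $\Hom^*(A,P)=0$ for every $P\in\cP_s$;
\item $\Hom^*(P,A)=0$ for every $P\in\cP_s$;
\item $R\Gamma_c(X^\lambda_y,A)=0$ for every regular $\lambda$ and every $T$-fixed point $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By adjunction, (1) says that $\Hom^*(i_\lambda^*m_wA,\Lambda)=0$ for all $w$ and $\lambda$.
The equivariant category of $K/P_K(\lambda)$ is generated by $\Lambda$, so this means that the stalk of $m_wA$ at $x_\lambda$ vanishes.
This stalk is $R\Gamma(X_s,A\otimes p_*\Lambda)$, where $p$ is the Bott--Samelson map of the word $w$ starting at $x_\lambda$.
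The complex $p_*\Lambda$ has constant cohomology along the cells $X_y^\lambda$, and for a reduced word $p$ is an isomorphism over the open cell of its image.
So the complexes $p_*\Lambda$ generate the same category as the extensions by zero of the constant sheaves on the cells.
This proves that (1) and (3) are equivalent.

Condition (2) for $A$ is condition (1) for the Verdier dual $\mathbb{D}A$.
Braden's theorem \cite{Br} says that $R\Gamma_c(X_y^\lambda,A)$ is dual to $R\Gamma_c(X_y^{-\lambda},\mathbb{D}A)$.
Hence (3) holds for $A$ if and only if it holds for $\mathbb{D}A$.
\end{proof}

We denote by $\cN_s$ the subcategory of objects satisfying these conditions.
It is stable under the Hecke functors.

\begin{Proposition}\label{faithful}
For $A\in D_\eta$ and $P\in\cP_\eta$ the map $\Hom^*(A,P)\to\Hom^*(\Psi A,\Psi P)$ is bijective.
In particular $\Psi\colon\cP_\eta\to\cP_s$ is an equivalence.
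\end{Proposition}
\begin{proof}
It is enough to take $P=m_wC_\lambda$, and by adjunction we may take $P=C_\lambda$.
The map is then the composition
\[\Hom^*(i_\lambda^*A,\Lambda)\longrightarrow\Hom^*(\Psi i_\lambda^*A,\Lambda)\longrightarrow\Hom^*(i_\lambda^*\Psi A,\Lambda).\]
On both fibres the equivariant category of $K/P_K(\lambda)$ is generated by $\Lambda$, with $\End^*(\Lambda)=H^*_{T_K}(\mathrm{pt})$.
So the first arrow is bijective.

For the second arrow we show that the base change map $i_\lambda^*\Psi A\to\Psi i_\lambda^*A$ is an isomorphism.
By equivariance we can check this at the base point.
Since $i_\lambda^*A$ has constant cohomology sheaves, the map there is the base change map $x_\lambda^*\Psi A\to\Psi x_\lambda^*A$.
Richarz proved that hyperbolic localization commutes with $\Psi$, through the base change map, on $\mathbb{G}_m$-equivariant complexes \cite[Corollary to Theorem B]{Ri}.
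The attracting cell of $x_\lambda$ for $\lambda$ is the point $x_\lambda$ itself, so hyperbolic localization at this point is $x_\lambda^*$.
This proves the first claim.

The category $\cP_\eta$ is idempotent complete, so its image is thick.
The image contains the generators of $\cP_s$, so it is $\cP_s$.
\end{proof}

\section{The split case}

We say that the pair is \textit{split} if $\theta$ acts by $-1$ on the roots of $T_x$ for $x\in U_\eta$.
This section shows that $\Psi$ annihilates certain sheaves on split pairs.
We first bound the denominators of $\theta$, for an arbitrary pair.
Let $\fg=\Lie(G)$, a $V$-lattice in $\fg_\eta$.

\begin{Lemma}\label{integral}
Let $\fg_1$ be a $\theta$-stable simple ideal of $\fg_\eta$, and let $h$ be the height of its highest root.
Then $\theta(\fg\cap\fg_1)\subseteq2^{-h}\fg$.
\end{Lemma}
\begin{proof}
The involution preserves $\Lie(T)=X_*(T)\otimes V$, and it permutes the simple roots of $B_\lambda$ for a regular $\lambda$.
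Choose a Chevalley basis of $\fg$ and write $\theta e_\delta=a_\delta e_{\theta\delta}$.
For $\delta=\sum n_\alpha\alpha$ we have $a_\delta=\pm\prod a_\alpha^{n_\alpha}$.
So it suffices to show that $|v(a_\alpha)|\leq1$ for $\alpha$ simple.
If $\theta\alpha=\alpha$, then $a_\alpha=\pm1$.

Suppose $\theta\alpha\neq\alpha$, and let $\beta$ be the restriction of $\alpha$ to $T_K$.
A root $\delta$ restricting to $\beta$ satisfies $\delta+\theta\delta=\alpha+\theta\alpha$, so it is $\alpha$ or $\theta\alpha$.
Thus $\beta$ is a root of $K$, with root space spanned over $F$ by $e_\alpha+a_\alpha e_{\theta\alpha}$.
Choose root vectors $E_{\pm\beta}\in\Lie(K)$ whose bracket is the coroot $H$ of $\beta$.
Their images in $\fg$ are
\[E_\beta=re_\alpha+r'e_{\theta\alpha},\qquad E_{-\beta}=te_{-\alpha}+t'e_{-\theta\alpha},\qquad r,r',t,t'\in V.\]
The difference of two simple roots is not a root, so $H=rt\,h_\alpha+r't'\,h_{\theta\alpha}$.
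Put $n=\langle\alpha,\theta\alpha^\vee\rangle\in\{0,-1\}$.
From $\alpha(H)=(\theta\alpha)(H)=2$ we get
\[rt=r't'=\frac{2}{2+n}\in\{1,2\}.\]
Hence $v(r)$ and $v(r')$ lie in $[0,1]$, and the claim follows from $a_\alpha=r'/r$.
\end{proof}

\begin{Lemma}\label{cover}
Let $z_+\neq z_-$ be elements of $V$.
If the double cover of $\mathbb{P}^1_F$ branched at $z_+$ and $z_-$ extends to an \'etale cover at the generic point of $\mathbb{P}^1_k$, then $v(z_+-z_-)\geq2$.
\end{Lemma}
\begin{proof}
Put $b=z_+-z_-$.
The cover is given by $y^2=1-b/(z-z_-)$.
Substituting $y=1+\sqrt b\,t$ gives
\[t^2+\frac{2}{\sqrt b}\,t=-\frac1{z-z_-}.\]
If $v(b)<2$, then $2/\sqrt b$ lies in the maximal ideal of $V$.
So $t$ is integral at the generic point of $\mathbb{P}^1_k$, and its residue is a square root of $1/(z-\bar z_-)$.
No separable extension of $k(z)$ contains such an element.
\end{proof}

\begin{theorem}\label{kill}
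Suppose that the pair is split and that $G$ is not a torus.
Let $j\colon U_\eta\to X_\eta$ be the inclusion.
Let $\cL$ be an irreducible equivariant local system on $U_\eta$ which, for every simple root $\alpha$, is not constant along the $\alpha$-lines.
Then $\Psi(j_!\cL)=0$.
\end{theorem}
\begin{proof}
By (S1) and (S2), an $\alpha$-line meeting $U_\eta$ meets it in a copy of $\mathbb{G}_m$, on which $\cL$ is the nontrivial local system of order $2$.
This local system has no compactly supported cohomology.
So $m_\alpha j_!\cL=0$, and therefore $m_\alpha\Psi(j_!\cL)=0$, for every $\alpha$.
Suppose that $\Psi(j_!\cL)\neq0$.
By Lemma \ref{raise} its stalk at the generic point $\xi$ of $X_s$ is nonzero.

The strict henselization of $X$ at $\xi$ is a valuation ring with divisible value group.
So the absolute Galois group of its fraction field is a pro-$2$ group.
The stalk at $\xi$ is the cohomology of this group with coefficients in the character defined by $\cL$, so this character is trivial.
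Hence the double cover defined by $\cL$ extends to a finite \'etale cover of an open subscheme $\Omega\subseteq X$, with $\xi\in\Omega$ and $\Omega_\eta\subseteq U_\eta$.
Choose $x\in\Omega(V)$, which is possible because $X$ is smooth.

Let $T'\subseteq B_x$ be a maximal torus over $V$, and let $(e_\delta)$ be a Chevalley basis of $\fg$ for $(B_x,T')$.
Write $T_x=uT'_\eta u^{-1}$, where $u$ is an $F$-point of the unipotent radical of $B_x$.
Since the pair is split, the involution $\theta'=\Ad(u)^{-1}\theta\Ad(u)$ satisfies
\[\theta'e_\delta=c_\delta e_{-\delta},\qquad c_\delta=\pm\prod_\alpha c_\alpha^{n_\alpha}\quad\text{for }\delta=\sum_\alpha n_\alpha\alpha,\]
with $c_\delta\in F^*$.

Fix a simple root $\alpha$.
Identify the $\alpha$-line of $x$ with $\mathbb{P}^1_V$, so that $x=\infty$ and the $\mathbf{SL}_2$ defined by $e_{\pm\alpha}$ acts in the standard way.
On this $\mathbf{SL}_2$ the involution $\theta'$ is conjugation by $\left(\begin{smallmatrix}0&1\\c_\alpha&0\end{smallmatrix}\right)$, whose fixed points are $\pm1/\sqrt{c_\alpha}$.
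The element $u$ acts on the line by a translation $z\mapsto z+r$.
By (S2), the two points of the line outside $U_\eta$ are therefore
\[z_\pm=r\pm\frac1{\sqrt{c_\alpha}}.\]
They are not in the open set $\Omega$, so neither are their reductions.
The reduction of $\infty$ is in $\Omega$, hence $z_\pm\in V$.
Lemma \ref{cover} gives $v(2/\sqrt{c_\alpha})\geq2$, that is
\begin{equation}\label{estimate}
v(c_\alpha)\leq-2\quad\text{for every simple root }\alpha.
\end{equation}

Now let $\fg_1$ be a simple ideal of $\fg_\eta$, with highest root $\gamma$ of height $h\geq1$.
It is $\theta$-stable because the pair is split.
The map $\Ad(u)$ fixes $e_\gamma$ and does not change the coefficient of $e_{-\gamma}$ in any vector.
So the coefficient of $e_{-\gamma}$ in $\theta e_\gamma=\Ad(u)\theta'e_\gamma$ is $c_\gamma$.
By \eqref{estimate} we have $v(c_\gamma)\leq-2h$, while Lemma \ref{integral} gives $v(c_\gamma)\geq-h$.
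This is a contradiction.
\end{proof}

\section{The principal block}

We return to an arbitrary symmetric pair over $V$.
The induction in the next proof is the usual reduction to cuspidal parameters \cite{LV,MS}.
We say that two simple perverse sheaves are \textit{linked} if they lie in the same block.

\begin{theorem}\label{block}
We have $D_\eta=\cP_\eta\oplus\Ker\Psi$.
The simple perverse sheaves in $\cP_\eta$ are exactly those of the principal block, and each of them is, up to a shift, a direct summand of some $m_wC_\lambda$.
\end{theorem}
\begin{proof}
Let $(\cO,\cL)$ be a parameter on $X_\eta$, let $j\colon\cO\to X_\eta$ be the inclusion, and put $L=\IC(\cO,\cL)$.
We prove by induction on $\dim\cO$ that one of the following holds:
\begin{itemize}
\item[(a)] $\Psi(L)=0$;
\item[(b)] $L$ is a summand of a shift of some $m_wC_\lambda$, and it is linked to the simple perverse sheaf which is a shift of $C_\lambda$.
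\end{itemize}
Fix $x\in\cO$ and let $I$ be the set of simple roots $\alpha$ with $\theta\alpha<0$.

\textit{Case 1: for some $\alpha\in I$, the local system $\cL$ is constant along the $\alpha$-lines.}
By (S2), $\cO$ is a proper open subset of the smooth variety $\pi_\alpha^{-1}\pi_\alpha(\cO)$, with connected fibres over $\pi_\alpha(\cO)$.
So $\cL$ is the pullback of an equivariant local system $\cM$ on $\pi_\alpha(\cO)$.
Let $\cO'$ be an orbit in the complement of $\cO$, let $\cL'$ be the pullback of $\cM$ to it, and put $L'=\IC(\cO',\cL')$.

The map $\cO'\to\pi_\alpha(\cO)$ is finite \'etale.
Hence $m_\alpha L'$ is supported on $\overline\cO$, and its restriction to $\cO$ has a shift of $\cL$ as a summand.
By the decomposition theorem \cite{BBD}, $L$ is a summand of $m_\alpha L'[1]$.
Moreover $L$ and $L'$ are composition factors of ${}^pH^0(j_!\cL[\dim\cO])$, which has simple top, so they are linked.
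Thus $L$ inherits (a) or (b) from $L'$.

\textit{Case 2: there is no such $\alpha$.}
Local systems on an affine line are constant, so $\theta\alpha=-\alpha$ for all $\alpha\in I$ by (S2).
Let $\Phi_I$ be the root subsystem generated by $I$.
For a simple root $\beta\notin I$, the root $\theta\beta$ is positive and not in $\Phi_I$.
It follows that $\theta$ permutes the positive roots outside $\Phi_I$.
The sum $\nu$ of their coroots is then a cocharacter of $K_\eta$.
After conjugating by $K(F)$ we may assume that it is a cocharacter of $T_K$.

If $I=\varnothing$, then $\nu$ is regular and $x=x_\nu$.
The stabilizer of $x$ is connected, so $L$ is a shift of $C_\nu$ and (b) holds.

Suppose $I\neq\varnothing$.
Let $Y\subseteq X$ be the scheme of Borel subgroups contained in $P_G(\nu)$.
It is the flag scheme of $G_\nu$, whose root system is $\Phi_I$.
Since $\theta$ acts by $-1$ on $\Phi_I$, the orbit $K_\nu x$ is open in $Y_\eta$ and the pair $(G_\nu,K_\nu)$ is split.
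The map
\[K\times^{P_K(\nu)}Y\longrightarrow X\]
is proper, and it is a closed immersion on the generic fibre.
The sheaf $j_!\cL$ is the pushforward of the sheaf induced from $(j_!\cL)|_{Y_\eta}$.
Theorem \ref{kill} applies to this restriction.
By smooth and proper base change $\Psi(j_!\cL)=0$.
Finally $L$ is a quotient of ${}^pH^0(j_!\cL[\dim\cO])$ and $\Psi$ is t-exact, so (a) holds.
This ends the induction.

It follows that $\cP_\eta$ and $\Ker\Psi$ generate $D_\eta$.
Proposition \ref{faithful} gives $\Hom^*(\Ker\Psi,\cP_\eta)=0$.
Both subcategories are stable under duality, so also $\Hom^*(\cP_\eta,\Ker\Psi)=0$.
This proves the decomposition.
In particular the simple objects of $\cP_\eta$ form a union of blocks, and they are those satisfying (b).

It remains to link the closed orbits to the constant sheaf.
If $\cO'$ is not open, choose $\alpha$ such that $\overline{\cO'}$ is not a union of $\alpha$-lines.
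Then $\cO'$ is a divisor in the smooth variety $\pi_\alpha^{-1}\pi_\alpha(\cO')$.
As in Case 1, $\IC(\cO',\Lambda)$ is linked to $\IC(\cO,\Lambda)$, where $\cO$ is the dense orbit of this variety.
Repeating this step we reach the constant sheaf on $X_\eta$.
\end{proof}

\section{The parametrization in characteristic $2$}\label{param}

We now show that $\cP_s=D_s$.
The first step adapts a standard argument on admissible subcategories \cite{BK}.

\begin{Lemma}\label{summand}
We have $D_s=\cP_s\oplus\cN_s$.
\end{Lemma}
\begin{proof}
The objects $j_!\cL$ attached to the parameters of $X_\eta$ are indecomposable and generate $D_\eta$.
By Theorem \ref{block}, those which lie in $\cP_\eta$ generate $\cP_\eta$.
List them by nondecreasing dimension of the orbit, and let $E_1,\dots,E_n$ be their images under $\Psi$.
These generate $\cP_s$.

By (S1), the component group of a stabilizer in $K_\eta$ is abelian and acts trivially on the equivariant cohomology of a point for the identity component.
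Hence different local systems on one orbit are orthogonal, and $\End^*(j_!\cL)$ is a polynomial ring.
By Proposition \ref{faithful}, $\End^*(E_i)$ is a polynomial ring and $\Hom^*(E_i,E_j)=0$ for $i>j$.

Let $A\in D_s$.
The module $\Hom^*(E_i,A)$ is finitely generated over $H_K^*(\mathrm{pt})$, hence over $\End^*(E_i)$, so it has finite projective dimension.
Choose a map to $A$ from a finite sum of shifts of $E_i$ which is surjective on $\Hom^*(E_i,-)$, and bijective if the module is free.
Replacing $A$ by the cone lowers the projective dimension of the module, or makes the module zero.
After finitely many steps $\Hom^*(E_i,A)=0$.
These steps do not change $\Hom^*(E_l,A)$ for $l>i$.

Doing this for $i=n,n-1,\dots,1$ gives a triangle $P\to A\to N\to P[1]$ with $P\in\cP_s$ and $\Hom^*(\cP_s,N)=0$.
By Lemma \ref{orth} we have $N\in\cN_s$ and $\Hom(N,P[1])=0$.
So $A\cong P\oplus N$.
\end{proof}

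\begin{Proposition}\label{nothing}
We have $\cN_s=0$.
\end{Proposition}
\begin{proof}
We argue by induction on $\dim X_s$, for all symmetric pairs over $V$.
Suppose that $A\in\cN_s$ is nonzero.
By Lemma \ref{raise} we may assume that $A$ is nonzero on the open orbit $U_s$.
Choose $\bar x\in U_s$ such that a maximal torus $S$ of its stabilizer is contained in $T_K$.
Let $Z$ be the largest subtorus of $T_K$ that is central in $G$; it acts trivially on $X$.

\textit{Case 1: $S\neq Z_s$.}
Choose a cocharacter $\nu$ of $S$ which is not central in $G$.
Then $Y=G_\nu\bar x$ is the flag variety of $G_\nu$, and $\dim Y<\dim X_s$.
Let $p\colon P_G(\nu)\bar x\to Y$ be the limit map of $\nu$.
Its fibres are the orbits of the unipotent radical of $P_G(\nu)$.
Put
\[A'=p_!\bigl(A|_{P_G(\nu)\bar x}\bigr),\]
a $K_\nu$-equivariant complex on $Y$.

If $\lambda$ is regular for $G_\nu$, then $n\nu+\lambda$ is regular for $G$ when $n$ is large, and $p^{-1}(Y_y^\lambda)=X_y^{n\nu+\lambda}$.
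So $A'$ satisfies condition (3) of Lemma \ref{orth} for the pair $(G_\nu,K_\nu)$.
By induction $A'=0$.

On the other hand, $p^{-1}(\bar x)$ is an affine space, say of dimension $d$, which $\nu$ contracts to $\bar x$.
It is contained in $U_s$, because $U_s$ is open and stable under $\nu$.
So $A$ has locally constant cohomology on it.
The contraction identifies $R\Gamma_c(p^{-1}(\bar x),A)$ with the costalk at $\bar x$ of $A|_{p^{-1}(\bar x)}$.
Hence $A'_{\bar x}\cong A_{\bar x}[-2d]\neq0$, a contradiction.

\textit{Case 2: $S=Z_s$.}
By Lemma \ref{rank} and (S1), we have $(T_y^\theta)^\circ=Z_\eta$ for $y\in U_\eta$.
So $\theta$ acts by $-1$ on the roots of $T_y$, and the stabilizer of $y$ is contained in $B_y\cap\theta B_y=T_y$.
It is therefore finite modulo $Z_\eta$, and $K/Z$ has the same relative dimension as $X$.

Lift $\bar x$ to $x\in X(V)$, and let $a\colon K/Z\to X$ be its orbit map.
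On the special fibre the stabilizer is finite, by the equality of dimensions.
By semicontinuity it is also finite on the generic fibre, so $a$ is quasi-finite.
By Zariski's main theorem $a$ extends to a finite map $\bar a\colon\overline K\to X$, where $\overline K$ contains $K/Z$ as an open subscheme.

The functor $\Psi$ commutes with $\bar a_*$, and $\Psi(\Lambda)=\Lambda$ on the smooth scheme $K/Z$.
Over a dense open subset of $X_s$, the subscheme $(K/Z)_s$ is open and closed in $\overline K_s$.
Hence, over this subset, $a_{s!}\Lambda$ is a direct summand of $\Psi(a_{\eta!}\Lambda)$.

The restriction of $a_{s!}\Lambda$ to $U_s$ corresponds to the regular representation of the component group of the stabilizer.
So every equivariant simple perverse sheaf with support $X_s$ is a composition factor of a perverse cohomology sheaf of $\Psi(a_{\eta!}\Lambda)$.
The image of $\Psi$ is $\cP_s$ by Theorem \ref{block}, so by Lemma \ref{summand} all these simple sheaves lie in $\cP_s$.
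But one of them occurs in the perverse cohomology of $A$, so it also lies in $\cN_s$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
We have $D_\eta=\cP_\eta\oplus\Ker\Psi$, where $\cP_\eta$ is generated by the set $\fB$ of simple objects of the principal block.
The functor $\Psi\colon\cP_\eta\to D_s$ is a t-exact equivalence that commutes with the Hecke functors.
In particular it induces a bijection from $\fB$ onto the set of parameters of $X_s$.
\end{theorem}
\begin{proof}
The first statement is Theorem \ref{block}.
Lemma \ref{summand} and Proposition \ref{nothing} give $D_s=\cP_s$, and we conclude by Proposition \ref{faithful}.
\end{proof}

We now pass to finite fields.
The Lusztig--Vogan module of the principal block is the free $\mathbb{Z}[q^{\pm1/2}]$-module on $\fB$ on which the Hecke algebra acts by
\[(T_\alpha+1)L=\sum_{L',\,i}n_{L',i}\,q^{i/2}L',\qquad\text{where }m_\alpha L=\bigoplus_{L',\,i}L'[-i]^{\oplus n_{L',i}}.\]

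\begin{theorem}\label{finite}
Suppose that $k=\overline{\mathbb{F}}_2$, that $\varphi_s$ is defined over $\mathbb{F}_q$, and that $T_K$ and $T$ are split over $\mathbb{F}_q$.
Then $K(\mathbb{F}_q)$ has $\#\fB$ orbits on $X(\mathbb{F}_q)$.
The Hecke module of invariant functions is the Lusztig--Vogan module of the principal block, specialized at $q$.
\end{theorem}
\begin{proof}
We have $m_wC_\lambda=p_*\Lambda$ for a map $p\colon\Sigma\to X_s$, where $\Sigma$ is an iterated $\mathbb{P}^1$-bundle over $K/P_K(\lambda)$.
A regular cocharacter $\mu$ has finitely many fixed points on $\Sigma$, and they are rational.
The only point of $X_s$ attracted to $x_\mu$ is $x_\mu$ itself.
So $p^{-1}(x_\mu)$ is a union of attracting cells of $\Sigma$, and it is paved by affine spaces over $\mathbb{F}_q$.

Let $P=m_wC_\lambda$ and $P'=m_{w'}C_\mu$, with varieties $\Sigma$ and $\Sigma'$.
Then $\Hom^*(P,P')$ is the equivariant Borel--Moore homology of $\Sigma\times_X\Sigma'$, with the usual shift and twist.
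This variety is a homogeneous bundle over $K/P_K(\mu)$, and its fibre is of the kind just described, for the concatenated word.
Hence Frobenius acts on $\Hom^i(P,P')$ with the single eigenvalue $q^{i/2}$.

Take $i=0$ and $P=P'$.
Frobenius permutes the primitive central idempotents of the semisimple quotient of $\End(P)$, and it is unipotent, so it fixes them.
By Theorems \ref{block} and \ref{main} every simple perverse sheaf occurs in some $P$, so all of them are stable under Frobenius.
By Lang's theorem their trace functions form a basis of the invariant functions.
This gives the number of orbits.

For a simple sheaf $L$ put $W_L^i(P)=\Hom(L,{}^pH^iP)$.
The complexes $P$ and $P'$ are semisimple, so $\Hom^{j}(P,P')$ surjects onto $\Hom(W^i_L(P),W_L^{i+j}(P'))$.
We can therefore choose the Frobenius structure of $L$ so that $W_L^i(P)$ has the single eigenvalue $q^{i/2}$, for all $i$ and $P$.
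The same then holds for $W^j_{L'}(m_\alpha L)$, because $W_L^i(P)\otimes W^j_{L'}(m_\alpha L)$ is a subquotient of $W_{L'}^{i+j}(m_\alpha P)$.
So $T_\alpha+1$ acts on the trace functions through the graded multiplicities of $m_\alpha L$.
By Theorem \ref{main} these are the same as in characteristic $0$.
\end{proof}

\section{The dimension of the orbits and the Bruhat order}

For $L\in\fB$ write $\Psi(L)=\IC(\cO_L,\cL_L)$, and let $\Xi$ be the set of $L$ for which $\cO_L$ is open.
By the computation of the generic stalk in Theorem \ref{kill}, $\Xi$ consists of the sheaves $\IC(U_\eta,\cL)$ such that $\cL$ is unramified at the generic point of $X_s$.
It contains the constant perverse sheaf $\mathbf{1}$, and $\Xi=\{\mathbf 1\}$ exactly when the stabilizers on $U_s$ are connected.

\begin{Definition}
For $L\in\fB$, let $c(L)$ be the least length of a word $w$ such that a shift of an element of $\Xi$ is a summand of $m_wL$.
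Put
\[\fB_0=\{L\in\fB\mid\Hom(\mathbf 1,L[c(L)])\neq0\}.\]
Let $\cP_\eta^{>c}$ be the subcategory generated by the $L\in\fB$ with $c(L)>c$.
\end{Definition}

Once $\Xi$ is known, these definitions only involve characteristic $0$.
The number $c(L)$ can be read from the Lusztig--Vogan module.

\begin{theorem}\label{order}
With the notation above:
\begin{enumerate}
\item $\codim\cO_L=c(L)$ for every $L\in\fB$;
\item the map $L\mapsto\cO_L$ is a bijection from $\fB_0$ onto the set of orbits in characteristic $2$;
\item for $L,L'\in\fB_0$ we have $\cO_{L'}\subseteq\overline{\cO_L}$ if and only if $\Hom^*(L,L')\neq0$ in the Verdier quotient $\cP_\eta/\cP_\eta^{>c(L')}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $c(L)$ is the least length of a word $w$ such that $m_w\Psi(L)$ has support $X_s$.
So (1) follows from Lemma \ref{raise}.

The lowest cohomology sheaf of $\Psi(L)$ is in degree $-\dim\cO_L$, and it is the underived direct image of $\cL_L$.
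Hence, by (1), $\Hom(\mathbf 1,L[c(L)])$ is the space of invariant sections of $\cL_L$.
It is nonzero exactly when $\cL_L$ is trivial, which proves (2).

Let $X^\circ\subseteq X_s$ be the open union of the orbits of codimension at most $c(L')$.
The functor $\Psi$ identifies the quotient in (3) with the equivariant derived category of $X^\circ$.
The orbit $\cO'=\cO_{L'}$ is closed in $X^\circ$, so up to a shift the space in (3) is $\Hom^*(\Psi(L)|_{\cO'},\Lambda)$.
It is zero if $\cO'\not\subseteq\overline{\cO_L}$.

Suppose $\cO'\subseteq\overline{\cO_L}$.
Then the lowest cohomology sheaf of $\Psi(L)|_{\cO'}$ contains the constant sheaf.
The stabilizer of a point of $\cO'$ maps injectively to a Borel subgroup, so it acts trivially on the characters of its identity component.
Hence the equivariant derived category of $\cO'$ is the direct sum of the subcategories generated by the single irreducible local systems.
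The component of $\Psi(L)|_{\cO'}$ in the subcategory generated by $\Lambda$ is nonzero, so $\Hom^*(\Psi(L)|_{\cO'},\Lambda)\neq0$.
\end{proof}

\end{document}
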